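\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\cof}{cf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\HL}{Hamkins--L\"owe}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The weak Hamkins--L\"owe properties]{On the consistency strength of the weak Hamkins--L\"owe properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golshani and Mitchell found the consistency strength of two weak forms of the statement that the universe is elementarily equivalent to each of its collapse extensions. We give a simpler proof of their theorem, treating the two forms together. Both lower bounds come from one counting argument. Both upper bounds come from one Prikry lemma, which we prove in full.
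\end{abstract}

\maketitle

\section{Introduction}

Hamkins and L\"owe \cite{HL} read the modal operators as quantifiers over generic extensions, and showed that the resulting modal logic is S4.2. The analogous logic for collapse forcing is studied in \cite{HLL}. Hamkins and L\"owe asked whether a model $N$ of ZFC can satisfy $N\equiv N[g]$ for every generic collapse $g$ of a cardinal onto $\omega$. Woodin obtained such a model from a Woodin cardinal with an inaccessible above it. His proof appears in the paper \cite{GM} of Golshani and Mitchell, which also introduces two weaker properties.

\begin{definition}
Let $\kappa$ be inaccessible.
\begin{itemize}
\item The \emph{\HL\ property on successor cardinals below $\kappa$} says that $V[g]\equiv V$ for every infinite cardinal $\lambda<\kappa$ and every generic $g\subseteq\col(\omega,\lambda^+)$.
\item The \emph{weak \HL\ property on a club set below $\kappa$} says that there is no inner model with a Woodin cardinal, so that the core model $K$ exists, and that some club $C\subseteq\kappa$ satisfies
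\[
(K[C\setminus\nu],\in,C\setminus\nu)\equiv(K[C],\in,C)\qquad\text{for all }\nu\in C.
\]
\end{itemize}
\end{definition}

As in \cite{GM}, the background theory is ZFC with a satisfaction predicate for the $\in$-formulas, and $\equiv$ never refers to that predicate. Definable inner models and set generic extensions inherit this theory.

For a countably complete ultrafilter $W$ we write $j_W\colon V\to M_W$ for the ultrapower, and $W'\lhd W$ means $W'\in M_W$. If $U$ is a normal measure on $\kappa$, a \emph{$U$-extender} is an ultrafilter $W$ on $V_\kappa$ such that $j_W$ has critical point $\kappa$ and
\[
[\id]_W=U=\{X\subseteq\kappa\mid\kappa\in j_W(X)\}.
\]
In \cite{GM} the same objects are presented as extenders with two generators; see Remark~\ref{rem:presentation}. We follow \cite{GM} in reading the large cardinal hypotheses below in an extender model. For $o(\kappa)=\kappa^+$ this is known to make no difference \cite{Mitchell-handbook}.

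\begin{theorem}[Golshani--Mitchell]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The \HL\ property on successor cardinals below an inaccessible is equiconsistent with a cardinal $\kappa$ such that $o(\kappa)=\kappa^+$.
\item The weak \HL\ property on a club set below an inaccessible is equiconsistent with a normal measure $U$ on a cardinal $\kappa$ for which there are $\kappa^+$ many $U$-extenders.
\end{enumerate}
\end{theorem}

The lower bounds in \cite{GM} are proved by rebuilding a Radin sequence from a set of ordinals. This takes a sequence of derived sets of length $\kappa^+$, canonical functions, condensation, an induction on Mitchell orders, and a second pass for the extenders. We need none of these. From \cite{GM} we keep the idea of pressing down on uniformly definable functions, including the use of least counterexamples and of filters generated by ``next points''. The new step is to count. If there are only $\kappa$ many measures, then each contains a discrete set, and Fodor's lemma gives a contradiction.

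For the upper bounds we keep the plan of \cite{GM}: add a Radin club below a condition that decides every sentence, and absorb initial segments into a collapse. There the basic theorems on Radin forcing \cite{Radin,Mitchell82} are quoted, and an Easton product of collapses is added afterwards. We put collapses from the ground model into the conditions, an idea that goes back to Magidor \cite{Magidor}. A tail of the generic is then generic for the same poset. A single lemma, adapted from the usual proof of the Prikry property (see \cite{Gitik}), yields both that property and Mitchell's preservation of inaccessibility \cite{Mitchell82}. No theorem about Radin forcing is assumed.

Section~\ref{sec:core} states the core model theory that we quote and fixes a notation covering both clauses. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds.

\section{Measures in the core model}\label{sec:core}

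We need only the core model below $0^\P$, the sharp for a strong cardinal. When $0^\P$ does not exist, this model has the same universe as Steel's. A \emph{weasel} is an iterable extender model containing all ordinals, here with Jensen's indexing. For the following theorem see \cite[Sections 7.4 and 8.3]{Zeman}, and also \cite[Section 8]{Schindler}.

\begin{theorem}[Jensen]\label{thm:K}
Assume that $0^\P$ does not exist. Then $K$ is a universal weasel, satisfies GCH and $V=K$, and is unchanged by set forcing. Every universal weasel is a normal iterate of $K$ without drops, and every elementary embedding of $K$ into a transitive class is the map of such an iteration. These iterations are linear, with increasing critical points. The only elementary embedding of $K$ into $K$ is the identity.
\end{theorem}

We record two standard consequences.

\begin{lemma}\label{lem:K}
Assume that $0^\P$ does not exist.
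\begin{enumerate}
\item[(a)] Let $j\colon K\to N$ be a well-founded ultrapower by a $K$-ultrafilter $W$, with critical point $\lambda$ and $[\id]_W\in H(\lambda^{++})^N$. Then $j$ is the ultrapower map of an extender on the sequence of $K$. In particular $W\in K$.
\item[(b)] For every set of ordinals $A$, the core model of $K[A]$ is $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $j=k\circ j_E$, where $E$ is the first extender of the iteration giving $j$. If $k$ has a critical point, that point is above $\lambda$ and inaccessible in $\ult(K,E)$. So the range of $k$ contains $[\id]_W$ as well as the range of $j$. Hence $k$ is onto, and $j=j_E$.

(b) Let $M=K[A]$, with the sequence of $K$ as a predicate. Iterability and comparison are absolute between $M$ and $V$, so $K$ is a universal weasel in $M$. By Theorem~\ref{thm:K} in $M$, it is an iterate of $K^M$ without drops. Then $K^M$ is universal in $V$, so it is in turn an iterate of $K$. The two maps compose to the identity on $K$, so $K^M=K$.
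\end{proof}

From now on there are two cases, one for each clause of Theorem~\ref{thm:main}. The next definition and lemma take place in $K$, below $0^\P$.

\begin{definition}
In \emph{Case 1}, a \emph{point} is an inaccessible cardinal, and its \emph{measures} are the normal measures on it. In \emph{Case 2}, a \emph{point} is either an inaccessible cardinal, which has no measures, or a normal measure $U$, whose \emph{measures} are $U$ itself and the $U$-extenders.

The \emph{level} $\kappa_x$ of a point $x$ is $x$ if $x$ is a cardinal, and otherwise the cardinal on which $x$ is a measure. We say that $y$ is \emph{below} $x$ if $\kappa_y<\kappa_x$. We regard the measures of $x$ as ultrafilters on the set of points below $x$, and write $A\in W$ when the restriction of $A$ to that set is in $W$.

A set $A$ of points is \emph{large} at $x$ if it belongs to every measure of $x$, and \emph{positive} at $x$ if it belongs to some measure of $x$. We write $A^+$ for the collection of points at which $A$ is positive.
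\end{definition}

\begin{lemma}\label{lem:measures}
Let $W$ be a measure of a point $x$ of level $\lambda$.
\begin{enumerate}
\item[(a)] If $A_b\in W$ for all $b\in V_\lambda$, then $\{y\mid\forall b\in V_{\kappa_y}\ y\in A_b\}\in W$. If $S_y\subseteq V_{\kappa_y}$ for all $y$, then some $S\subseteq V_\lambda$ satisfies $\{y\mid S_y=S\cap V_{\kappa_y}\}\in W$.
\item[(b)] $A^+\in W$ if and only if $A$ belongs to some measure $W'\lhd W$ of $x$.
\item[(c)] The measures of $x$ are well ordered by $\lhd$.
\item[(d)] If $x$ has at most $\lambda$ measures, then $W$ contains a set $Y$ which is \emph{discrete}, meaning that $Y\cap Y^+=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $M_W$, $[\id]_W$ is a point of level $\lambda$, which gives (a). Its measures there are exactly the measures of $x$ that lie in $M_W$. If $[\id]_W=x$, this holds because $V_{\lambda+1}\subseteq M_W$. Otherwise $W=x$ is a normal measure and both collections are empty, since $W\notin M_W$ and every $W$-extender computes $W$. Now (b) follows from \L o\'s's theorem.

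For (c), distinct measures of $x$ have distinct ultrapower maps, so by Lemma~\ref{lem:K}(a) they come from distinct extenders on the sequence. The earlier extender belongs to the ultrapower by the later one, and hence so does the measure derived from it. Thus any two measures of $x$ are comparable. Since $W'\lhd W$ implies $j_{W'}(\lambda)<j_W(\lambda)$, we have a well ordering.

For (d), a diagonal intersection gives a set $Y$ that belongs to $W$ and to no other measure of $x$. By (b), $Y^+\notin W$, so $Y\setminus Y^+$ is as required.
\end{proof}

\begin{remark}\label{rem:presentation}
In \cite{GM} a $U$-extender is generated by $\kappa$ and $\delta=(\kappa^{++})^{M_U}$, where $\delta$ is the critical point of the factor map from $M_U$. By Lemma~\ref{lem:K}(a) such an extender comes from the sequence. It cannot precede $U$ there, since it computes $U$, so its ultrapower contains $U$. Conversely, if an ultrapower has derived measure $U$ and contains $U$, then $\delta$ is not a cardinal in it, and so $\delta$ is the critical point of the factor map. In such an ultrapower $U$ and the pair $(\kappa,\delta)$ are definable from each other, because $(\kappa^{++})^{M_U}$ increases strictly along the linear order $\lhd$ on normal measures. So the two definitions give the same embeddings.
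\end{remark}

In each case the large cardinal hypothesis of Theorem~\ref{thm:main} follows from the statement
\begin{equation}\tag{$*$}
\begin{gathered}
\text{$V=K$, $0^\P$ does not exist, and}\\
\text{the measures of some point $t$ have order type $\kappa_t^+$.}
\end{gathered}
\end{equation}
If $0^\P$ does not exist and $K$ has a point $x$ with more than $\kappa_x$ measures, then $(*)$ holds in $K$ or in the ultrapower of $K$ by the $\kappa_x^+$-th measure of $x$. This applies inside any weasel which satisfies the large cardinal hypothesis and does not contain $0^\P$. Indeed, such a weasel is universal in itself, so by Theorem~\ref{thm:K} it is elementarily equivalent to its own core model.

If $0^\P$ exists, then iterating it gives a weasel without $0^\P$ that has a strong cardinal $\kappa$. There, take $j\colon V\to M$ with critical point $\kappa$ and $V_{\kappa+2}\subseteq M$. Let $x$ be $\kappa$ in Case~1 and the derived normal measure in Case~2. Then $\{X\mid x\in j(X)\}$ is a measure of $x$. It lies in $M$, so it contains no discrete set. By Lemma~\ref{lem:measures}(d), $x$ has more than $\kappa$ measures, and again $(*)$ holds in an inner model.

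It therefore suffices to force each property from $(*)$, and to show that below $0^\P$ each property gives a point $x$ of $K$ with more than $\kappa_x$ measures.

\section{Upper bounds for the two properties}\label{sec:upper}

Assume $(*)$ and put $\kappa=\kappa_t$. In this section all sets of points consist of points below $t$, and ``large'' and ``positive'' refer to $t$ unless we say otherwise. A set is \emph{open} if it is large at each of its members.

Let $\F$ be the filter of sets that belong to all sufficiently $\lhd$-high measures of $t$. It contains the large sets, and it contains $Y^+$ whenever $Y$ is positive. It is closed under diagonal intersections, because the measures have order type $\kappa^+$.

In Case~1 let $Q_x$ be the set of partial functions from $\kappa_x^+$ to $\kappa$ of size at most $\kappa_x$. In Case~2 let $Q_x=\{\emptyset\}$, so that the functions $F$ below can be ignored.

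\begin{definition}
A condition in $\R$ is a triple $p=(s,A,F)=(s^p,A^p,F^p)$ such that
\begin{enumerate}
\item[(a)] $A$ is open and large,
\item[(b)] the \emph{stem} $s$ is a finite subset of $A$ whose points have distinct levels,
\item[(c)] $F\in\prod_{x\in A}Q_x$, and $F(x)\in V_{\kappa_y}$ whenever $x,y\in A$ and $x$ is below $y$.
\end{enumerate}
We put $q\le p$ if $s^q\supseteq s^p$, $A^q\subseteq A^p$, and $F^q(x)\supseteq F^p(x)$ for all $x\in A^q$. The extension is \emph{direct} if $s^q=s^p$. A condition is \emph{initial} if $s=\emptyset$, or if $s=\{x\}$ and all other points of $A$ are above $x$.
\end{definition}

For a generic $G$, let $\Gamma$ be the union of the stems in $G$, and let $C=\{\kappa_x\mid x\in\Gamma\}$.

If $\nu$ is the least level in $A^p$, then every descending sequence of direct extensions of $p$ of length at most $\nu$ has a lower bound with the same stem. To obtain it, intersect the sets and take pointwise unions of the functions. The intersection is open because a point of $A^p$ that has a measure has level greater than $\nu$.

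\begin{lemma}\label{lem:trim}
Let $B$ be large, and let $F$ be a function with $F(x)\in Q_x$ on its domain. Then $B$ has a large open subset $B'$ such that $F(x)\in V_{\kappa_z}$ whenever $z\in B'$ and $x\in\operatorname{dom}F$ is below $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:measures}(a), the set $B_0$ of those $z\in B$ that satisfy the last requirement is large. Let $B_{n+1}$ be the set of $z\in B_n$ at which $B_n$ is large. Each $B_n$ is large by Lemma~\ref{lem:measures}(b). By countable completeness, $\bigcap_nB_n$ is large and open.
\end{proof}

Let $Y$ be positive. A condition $q$ \emph{gathers} a family $\langle q_y\mid y\in Y\rangle$ of conditions if each $q'\le q$ is compatible with some $q_y$ such that $y$ is below every point of $s^{q'}\cap Y^+$. A set $D\subseteq\R$ is \emph{closed} if it contains every condition that gathers a family of members of $D$.

\begin{lemma}\label{lem:prikry}
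Let $p$ be initial. If $D_0$ and $D_1$ are closed and $D=D_0\cup D_1$ is dense below $p$, then $D$ contains a direct extension of $p$.
\end{lemma}

\begin{proof}
Suppose not, and write $p=(r,A,F)$. In this proof a stem means the stem of an extension of $p$. It is obtained by adding points above $r$.

\emph{Step 1.} List the stems $b\ne r$ so that the level of the top point of $b$ never decreases. Going along the list, we strengthen $F$ pointwise, taking unions at limits. At stage $b$, ask whether some $q_b\le p$ in $D$ has stem $b$ and a function that extends the current function pointwise on $A^{q_b}$. If so, call $b$ \emph{good} and fix $q_b$. Then copy into the current function the values $F^{q_b}(x)$ at those $x\in A^{q_b}$ which are not below the top point of $b$. All other stems, including $r$, are \emph{bad}.

The value at $x$ changes at most $\kappa_x$ times, so it stays in $Q_x$. Let $F^*$ be the final function. For good $b$ and $x\in A^{q_b}$ we have
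\begin{equation}\label{eq:fusion}
\begin{aligned}
F^{q_b}(x)&\supseteq F^*(x)&&\text{if $x$ is below the top point of $b$,}\\
F^{q_b}(x)&\subseteq F^*(x)&&\text{otherwise.}
\end{aligned}
\end{equation}
Since $D$ contains no direct extension of $p$, we also have:
\begin{equation}\label{eq:good}
\text{if $q\le p$ is in $D$ and $F^q$ extends $F^*$ pointwise on $A^q$, then $s^q$ is good.}
\end{equation}

\emph{Step 2.} We show that if $b$ is bad, then the set of $y$ above $b$ for which $b\cup\{y\}$ is good is not positive. Suppose that this set belongs to a measure $W$ of $t$, and write $q_y=(b\cup\{y\},A_y,F_y)$ for $q_{b\cup\{y\}}$. By Lemma~\ref{lem:measures}(a) we can shrink the set to some $Y\in W$ with the following properties. The $q_y$, $y\in Y$, all lie in the same $D_i$. There are a set $A^-$ and a function $F^-$ on $A^-$ such that, for every $y\in Y$, the set $A_y$ and the function $F_y$ agree with $A^-$ and $F^-$ on the points below $y$.

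Let $F'$ be $F^-$ on $A^-$ and $F^*$ on the rest of $A$. By \eqref{eq:fusion}, $F'$ extends $F^*$ and every $F_y$ pointwise.

The set $A^-$ is large at each $y\in Y$, so it belongs to every measure of $t$ below $W$. Also $Y\in W$, and $Y^+$ belongs to every measure of $t$ above $W$. Hence
\[
B=\{z\in A\cap(A^-\cup Y\cup Y^+)\mid z\text{ is above $b$, and $z\in A_y$ for all $y\in Y$ below $z$}\}
\]
is large. Apply Lemma~\ref{lem:trim} to $B$ and $F'$. Let $A'$ consist of the resulting set $B'$ together with the points of $A^-$ that are not above $b$. Then $q=(b,A',F'\restrict A')$ is a condition extending $p$.

We claim that $q$ gathers $\langle q_y\mid y\in Y\rangle$. Let $(c,A'',F'')\le q$, and let $z$ be the lowest point of $c\cup\{t\}$ which is in $Y$ or at which $Y$ is positive. If $Y$ is positive at $z$, choose $y\in Y\cap A''$ below $z$ and above all earlier points of $c$. Otherwise put $y=z$. Either way, $y$ is below every point of $c\cap Y^+$. The points of $c$ below $y$ are not in $Y\cup Y^+$, so they are in $A^-$ and hence in $A_y$. The points of $c$ above $y$ are in $A_y$ by the definition of $B$. Therefore
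\[
\bigl(c\cup\{y\},\ A''\cap A_y,\ F''\restrict(A''\cap A_y)\bigr)
\]
extends both $(c,A'',F'')$ and $q_y$, which proves the claim. It follows that $q\in D_i$, and $b$ is good by \eqref{eq:good}. This is a contradiction.

\emph{Step 3.} By Step~2 and diagonal intersection, there is a large set $B\subseteq A$ of points $z$ above $r$ such that $b\cup\{z\}$ is bad for every bad stem $b$ below $z$. Apply Lemma~\ref{lem:trim} to $B$ and $F^*$, and let $p^*=(r,r\cup B',F^*\restrict(r\cup B'))$. By induction on the size of the stem, every extension of $p^*$ has a bad stem. But $p^*$ has an extension in $D$, contrary to \eqref{eq:good}.
\end{proof}

\begin{corollary}\label{cor:prikry}
Let $p$ be initial.
\begin{enumerate}
\item[(a)] Every statement of the forcing language is decided by a direct extension of $p$.
\item[(b)] If $p\Vdash\dot\beta<\kappa$, then some direct extension of $p$ forces, for some $Z\in\F$, that $\dot\beta<\kappa_z$ for all $z\in Z\cap\dot\Gamma$.
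\end{enumerate}
\end{corollary}

\begin{proof}
The conditions that force a given statement form a closed set, which gives (a).

For (b), let $D$ be the set of conditions for which there is such a $Z$. It contains every condition that forces a value below $\kappa$ for $\dot\beta$, so it is dense below $p$. Suppose that $q$ gathers $\langle q_y\mid y\in Y\rangle$, where $Z_y$ witnesses $q_y\in D$. Then
\[
Z=\{z\in Y^+\mid z\in Z_y\text{ for all $y\in Y$ below $z$}\}\in\F.
\]
If $q'\le q$ has a point $z\in Z$ in its stem, then $q'$ is compatible with some $q_y$ with $y$ below $z$. A common extension forces $\dot\beta<\kappa_z$. So $Z$ witnesses $q\in D$, and $D$ is closed.
\end{proof}

By (a) and the closure of direct extensions, there is a condition $p_0$ with empty stem that decides every sentence in the language $\{\in,\dot C\}$. These sentences can refer to $\kappa=\sup\dot C$, and to $V$, which is the core model of the extension. The set $\{x\mid\kappa_x\in A^{p_0}\}$ is large: in Case~2 this is because every measure of $t$ has $t$ as its derived normal measure. So there is $p_1\le p_0$ with $\kappa_x\in A^{p_0}$ for all $x\in A^{p_1}$. Fix a generic $G$ containing $p_1$.

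We can extend a condition by adding to its stem any point of its set whose level is not yet used. We can also discard the points outside the stem on a single level, or on an interval of levels $(\alpha,\gamma]$, $\gamma<\kappa$, in which no stem point has a measure. By density it follows that $C$ is club in $\kappa$, and that for $x\in\Gamma$ the level $\kappa_x$ is a limit point of $C$ exactly when $x$ has a measure. We call the other members of $C$ \emph{isolated}. In Case~1, if $\alpha<\nu$ are consecutive in $C$, then $\bigcup_{p\in G}F^p(\alpha)$ maps $(\alpha^+)^V$ onto $\nu$.

\begin{lemma}\label{lem:tail}
Let $\nu\in C$, with $\nu$ isolated in Case~1. Then $V[G]$ contains a $V$-generic filter $G^\nu\subseteq\R$ such that $p_0\in G^\nu$ and the club of $G^\nu$ is $C\setminus\nu$. If $\nu$ is isolated, then $V[G]$ is a generic extension of $V[G^\nu]$ by a poset of size at most $\nu$.
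\end{lemma}

\begin{proof}
Choose $p\le p_1$ in $G$ whose stem contains a point $x$ of level $\nu$, with no other point of that level in $A^p$. If $\nu$ is isolated, arrange also that the levels of $A^p$ below $\nu$ are bounded in $\nu$.

Split each $q\le p$ into its restriction to the points below $x$ and the rest. Let $q^\nu$ be the rest with $x$ replaced by $\nu$, which is a change only in Case~2. Since the point $\nu$ has no measures, $q^\nu$ is a condition, and $p^\nu\le p_0$ by the choice of $p_1$. The splitting is an isomorphism of the cone below $p$ with the product of a poset $L$ of lower parts and the cone below $p^\nu$. Let $G^\nu$ be generated by the projection of $G$ to the second factor. If $\nu$ is isolated, then $L\subseteq V_\nu$.
\end{proof}

\begin{lemma}\label{lem:inacc}
If $\nu\in C$ is isolated, then in $V[G]$ we have $\cof\kappa>\nu$ and $2^\nu<\kappa$, and $(\nu^+)^V$ is a cardinal. Hence $\kappa$ is inaccessible in $V[G]$.
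\end{lemma}

\begin{proof}
We first show that $p_0$ forces the two sentences ``every subset of $\min\dot C$ is in $V$'' and ``$\cof\kappa>\min\dot C$''. Otherwise $p_0$ forces the negation of one of them. Take $x\in A^{p_0}$ of least level $\gamma$, and an initial $p\le p_0$ with stem $\{x\}$. Then $p\Vdash\min\dot C=\gamma$.

If $\dot X$ names a subset of $\gamma$, then a sequence of $\gamma$ direct extensions of $p$ decides $\dot X$. If $\dot f$ names a function from $\gamma$ to $\kappa$, then $\gamma$ applications of Corollary~\ref{cor:prikry}(b) give a direct extension $q$ and a set $Z\in\F$ which work for all the values $\dot f(i)$. Adding a point $z\in Z\cap A^q$ above $x$ to the stem forces that $\dot f$ is bounded by $\kappa_z$. So neither negation is forced.

By Lemma~\ref{lem:tail}, it follows that $V[G^\nu]$ has no new subsets of $\nu$ and satisfies $\cof\kappa>\nu$. A further forcing of size at most $\nu$ preserves $\nu^+$, the value of $2^\nu$, and $\cof\kappa>\nu$.
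\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), upper bound]
In $V[G]$ the cardinal $\kappa$ is inaccessible, $0^\P$ does not exist, and the core model is $V$. For each $\nu\in C$, the set $C\setminus\nu$ is the club of a generic filter containing $p_0$. So $p_0$ determines the theory of $(K[C\setminus\nu],\in,C\setminus\nu)$, independently of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), upper bound]
Let $N=V[G][g_0]$, where $g_0$ is generic for $\col(\omega,\min C)$. By Lemma~\ref{lem:inacc}, $\kappa$ is inaccessible in $N$, and the limit points of $C$ are limit cardinals of $N$.

Let $\mu<\kappa$ be an uncountable successor cardinal of $N$. Then $\mu=|\nu|^N$ for some isolated $\nu\in C$. Indeed, if $\mu\in C$ we take $\nu=\mu$. Otherwise $\alpha<\mu<\nu$ for consecutive $\alpha,\nu\in C$, and $\nu$ has been collapsed to $(\alpha^+)^V\le\mu$.

If $g\subseteq\col(\omega,\mu)$ is generic over $N$, then by Lemma~\ref{lem:tail} the model $N[g]$ is a generic extension of $V[G^\nu]$ by
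\[
L\times\col(\omega,\min C)\times\col(\omega,\nu).
\]
This poset has size $\nu$ and makes $\nu$ countable, so it is equivalent to $\col(\omega,\nu)$ \cite[Lemma 26.7]{Jech}. Thus $N$ and $N[g]$ are both obtained by forcing with $\R$ below $p_0$ and then collapsing the first member of the club onto $\omega$. The collapse is weakly homogeneous, and $p_0$ decides which sentences it forces. Hence $N[g]\equiv N$.
\end{proof}

\section{The strength of the two properties}\label{sec:lower}

Assume that $0^\P$ does not exist and that the property of clause (1) or (2) holds below $\kappa$. Points and their measures are computed in $K$. Let $H=H(\kappa^+)^K$, and let $<_K$ be its order of construction.

\begin{definition}
An unbounded set $C\subseteq\kappa$ is \emph{homogeneous} if the structures
\[
H_\nu=(H,\in,<_K,C\setminus\nu),\qquad\nu\in C,
\]
are elementarily equivalent. A function $\sigma\colon C\to\kappa$ is \emph{uniform} if one formula without parameters defines $\sigma(\nu)$ in $H_\nu$ for every $\nu\in C$. A family $\langle\sigma_a\mid a\in H\rangle$ of functions from $C$ to $\kappa$ is \emph{uniform} if one formula defines $\sigma_a(\nu)$ from $a$ in $H_\nu$.
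\end{definition}

For $\mu\in C\setminus\nu$, the structure $H_\mu$ is definable from $\mu$ in $H_\nu$. So if $\sigma$ is uniform, then $\sigma\restrict(C\setminus\nu)$ is definable in $H_\nu$ by a formula independent of $\nu$.

In Case~2 let $C$ be the given club. It is homogeneous, because by Lemma~\ref{lem:K}(b) one formula defines $H_\nu$ in each $(K[C\setminus\nu],\in,C\setminus\nu)$.

In Case~1 we may assume that $\kappa$ is the least inaccessible. Consider the set consisting of $\omega_1$ and the cardinals $\lambda^{++}$ for infinite $\lambda<\kappa$. Forcing with $\col(\omega,\lambda^+)$ changes neither $K$ nor the least inaccessible, and in the extension this definition gives the tail of the set from $\lambda^{++}$ on. So the set is homogeneous. We let $C$ be a homogeneous set whose minimum is as small as possible.

The next two lemmas are adapted from \cite[Section 3]{GM}.

\begin{lemma}\label{lem:press}
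If $\sigma$ is uniform and $\sigma(\nu)<\nu$ for some $\nu\in C$, then $\sigma$ is constant.
\end{lemma}

\begin{proof}
By homogeneity, $\sigma(\nu)<\nu$ for all $\nu\in C$. The statement ``$\sigma(\nu)\le\sigma(\mu)$ for all $\mu\in C\setminus\nu$'' is true when $\sigma(\nu)$ is the least value of $\sigma$, so it is true for all $\nu$. Thus $\sigma$ is nondecreasing. If $\sigma$ is bounded, then it is constant on a tail of $C$, and hence constant by homogeneity.

In Case~2, $\sigma$ is bounded by Fodor's lemma and monotonicity. In Case~1, suppose that it is unbounded. Since $\sigma[C]\setminus\sigma(\nu)=\sigma[C\setminus\nu]$ is definable in $H_\nu$ independently of $\nu$, the set $\sigma[C]$ is homogeneous. Its minimum is smaller than that of $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\langle\sigma_a\mid a\in H\rangle$ be uniform, and let $\lambda\le\kappa$ be a limit point of $C$. If $\sigma_a(\nu)<\nu$ for unboundedly many $\nu\in C\cap\lambda$, then $\sigma_a$ is eventually constant on $C\cap\lambda$.
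\end{lemma}

\begin{proof}
Whether $(\lambda,a)$ is a counterexample is expressed by the same formula in every $H_\nu$ with $\nu<\lambda$. If there is a counterexample, then by homogeneity every $\nu\in C$ has one with $\lambda>\nu$. Let $(\lambda_\nu,a_\nu)$ be the lexicographically least such pair. The function $\sigma(\nu)=\sigma_{a_\nu}(\nu)$ is uniform. If $(\lambda,a)$ is the pair for $\min C$, then $\sigma$ agrees with $\sigma_a$ on $C\cap\lambda$. So $\sigma$ is constant by Lemma~\ref{lem:press}, and $(\lambda,a)$ is not a counterexample after all.
\end{proof}

For a limit point $\xi\le\kappa$ of $C$, put $u_\xi=\xi$ in Case~1. In Case~2 put
\[
u_\xi=\{Y\in K\mid Y\subseteq\xi\text{ and $Y$ contains a final segment of $C\cap\xi$}\}.
\]
Let $S$ be the set of limit points $\lambda\le\kappa$ of $C$ that have uncountable cofinality.

\begin{lemma}\label{lem:reflect}
Let $\lambda\in S$. Then $u_\lambda$ is a point of level $\lambda$. If $X\in K$ is a set of points of level less than $\kappa$, and $u_\xi\in X$ for unboundedly many limit points $\xi<\lambda$ of $C$, then $X$ is positive at $u_\lambda$.
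\end{lemma}

\begin{proof}
We make the same construction twice, from two sequences indexed by $\nu\in C\cap\lambda$:
\begin{enumerate}
\item[(i)] $x_\nu=\xi_\nu=\nu$;
\item[(ii)] $x_\nu=u_{\xi_\nu}$, where $\xi_\nu$ is the least limit point $\xi>\nu$ of $C$ with $u_\xi\in X$.
\end{enumerate}
Let $W$ consist of the sets $Y\subseteq V_\lambda$ in $K$ such that $x_\nu\in Y$ for all sufficiently large $\nu\in C\cap\lambda$.

Suppose that $f\in K$ maps $V_\lambda^K$ to $\lambda$, and $f(x_\nu)<\xi_\nu$ for unboundedly many $\nu$. Then in fact $f(x_\nu)<\nu$ for unboundedly many $\nu$. This is trivial in (i), and in (ii) we can move $\nu$ up past $f(x_\nu)$ without changing $\xi_\nu$. The functions $\nu\mapsto f(x_\nu)$, given the value $0$ where undefined, form a uniform family in the parameter $(f,X)$. So by Lemma~\ref{lem:local}, $f$ is constant on a set in $W$.

Applying this to characteristic functions shows that $W$ is a $K$-ultrafilter. Its ultrapower $j\colon K\to N$ is well founded, since $\cof\lambda>\omega$. The same fact shows that $j$ has critical point $\lambda$, and that $\lambda$ is represented by the function which sends each ordinal to itself and each measure to its level. Thus $[\id]_W$ is either $\lambda$ or a normal measure on $\lambda$ in $N$. By Lemma~\ref{lem:K}(a), $W\in K$.

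In (i), $W$ is a normal measure on $\lambda$, so $u_\lambda$ is a point in both cases. In (ii) we have $X\in W$, and it remains to see that $W$ is a measure of $u_\lambda$. In Case~1 this holds because $[\id]_W=\lambda$.

In Case~2 let $Y\in u_\lambda$. Every sufficiently large limit point $\xi<\lambda$ of $C$ satisfies $Y\cap\xi\in u_\xi$. \emph{Since $C$ is closed}, it also satisfies $\xi\in Y$. Hence $Y\in[\id]_W$ and $\lambda\in j(Y)$. As $u_\lambda$ is an ultrafilter in $K$, it equals both $[\id]_W$ and the normal measure derived from $j$. So $W$ is a $u_\lambda$-extender.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
Suppose that $u_\kappa$ has at most $\kappa$ measures in $K$. By Lemma~\ref{lem:measures}(d), there is in $K$ a sequence $\langle Y_i\mid i<\kappa\rangle$ of discrete sets such that every measure of $u_\kappa$ contains some $Y_i$. The set
\[
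X=\{y\mid y\text{ is a point below $u_\kappa$, and $y\notin Y_i$ for all $i<\kappa_y$}\}
\]
meets each $Y_i$ in a bounded set, so it is not positive at $u_\kappa$. By Lemma~\ref{lem:reflect}, for every sufficiently large $\lambda\in S\cap\kappa$ we have $u_\lambda\notin X$, that is, $u_\lambda\in Y_i$ for some $i<\lambda$.

Since $S\cap\kappa$ is stationary, Fodor's lemma gives an $i$ such that
\[
T=\{\lambda\in S\cap\kappa\mid u_\lambda\in Y_i\}
\]
is stationary. Take $\lambda\in T$ which is a limit point of $T$. By Lemma~\ref{lem:reflect}, $Y_i$ is positive at its own member $u_\lambda$. This contradicts discreteness.

So $u_\kappa$ has more than $\kappa$ measures in $K$. By the reduction at the end of Section~\ref{sec:core}, this completes the proof of both clauses.
\end{proof}

\section{Questions}

The argument above leaves open the main question of \cite{GM}, which is the strength of the full \HL\ property. In Section~\ref{sec:upper}, absorption is unavailable at a limit point $\lambda$ of $C$, because the poset that adds $C\cap\lambda$ has size greater than $\lambda$.

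For a better lower bound, Golshani and Mitchell suggest looking for many extenders with three generators that agree on the first two. Our counting argument uses little about measures beyond parts (a) and (b) of Lemma~\ref{lem:measures}, so the step to be generalized is Lemma~\ref{lem:reflect}. Does the full property imply a version of that lemma for such extenders?

\end{document}
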